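\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Optimal number of vacancies for a Bose gas in a finite-layered system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The specific-heat peak of an ideal Bose gas in a stack of $M$ Dirac-delta planes has been found numerically to be strongly enhanced when 10 to 20 percent of the planes are removed. We determine the best number of vacancies for large $M$, with exact constants. For any barrier strength and density, the condensation temperature has a ceiling $T_*$, which lies above the free-gas value. With random vacancies, the optimal fraction is proportional to $\ln\ln M/(\ln M)^2$, and the ceiling is missed by an amount proportional to $(\ln\ln M/\ln M)^2$. Among all $2^M$ patterns, the best is essentially one run of order $M^{1/3}$ vacancies, and it misses the ceiling by an amount proportional to $M^{-2/3}$. For dilute random vacancies the height of the peak obeys the same law as its temperature whenever an explicit coefficient is positive. We prove positivity at low density, at high density, and at the parameters of the numerical study.
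\end{abstract}

\maketitle

\section{Introduction}

An ideal Bose gas in a periodic array of permeable planes condenses at a temperature below the free-gas value $T_0$ \cite{Salas}. Disorder can act in the opposite direction. Rare regions free of obstacles lower the bottom of the spectrum while holding few states, and this produces condensation even in one dimension \cite{LS,LPZ}. Much of the rigorous work on that mechanism concerns which states the condensate occupies at a fixed impurity concentration \cite{KPS,Sznitman}.

Barrag\'an, Fortes, Sol\'is and Salas \cite{BFSS} computed the specific heat of stacks of 10 and 100 planes with vacancies. They found that removing a fraction $0.1$ to $0.2$ of the planes makes the low-temperature maximum much higher and moves it to a higher temperature. They attributed this to a gap in the spectrum, and suggested that a critical number of vacancies brings about condensation above $T_0$. The effect of a gap was later worked out for power-law dispersion relations \cite{Gap}. A subsequent numerical study of imperfect crystals reported a maximum of the critical temperature at about 17 percent of vacancies in the thermodynamic limit \cite{APS}, and Ref.~\cite{GS} treats the ground state with weak interactions. To our knowledge, neither the optimal fraction nor the optimal arrangement has been derived.

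In this work we solve both problems for the condensation temperature of a large stack. The best fraction $p_M$ of independent vacancies and the best number $v_M$ of freely placed vacancies are
\begin{equation}
p_M\sim 4\pi^2\frac{B_T}{A_T}\,\frac{\ln\ln M}{(\ln M)^2},\qquad
v_M\sim\Big(\frac{2\pi^2B_T}{A_\infty}\,M\Big)^{1/3},
\end{equation}
where $\sim$ means that the ratio tends to one. The constants are explicit integrals over the Kronig--Penney spectrum. The optimal fraction is therefore a finite-size quantity that tends to zero, although very slowly. We also obtain the optimal temperatures, the corresponding law for the height of the peak, and a proof that every fixed fraction $0<p<1$ gives a transition above $T_0$. This last fact is an instance of the mechanism of Refs.~\cite{LS,LPZ}. That the longest run of empty sites controls the ground-state energy is also known, for lattice Bernoulli potentials \cite{BW}. The two optimization laws rest on new estimates of the peak that are uniform in the vacancy pattern.

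Section II gives the bounds on the energy levels. In Section III we locate the specific-heat peak and expand its position and height. Section IV contains the results on vacancies, and Section V our conclusions.

\section{Finite layered system}

We set $\hbar^2/2m$, $k_B$ and the lattice spacing $a$ equal to one. The gas has density $\rho$, moves freely along the planes, and is confined to $0<z<L=M+1$. A \emph{pattern} is the set $\omega\subset\{1,\dots,M\}$ of vacant sites, and $v=|\omega|$. The motion along $z$ is governed by
\begin{equation}
H_\omega=-\frac{d^2}{dz^2}+g\sum_{j\notin\omega}\delta(z-j),\qquad g>0,
\end{equation}
with wave functions that vanish at $0$ and $L$. In the notation of Ref.~\cite{BFSS}, $g=2\Lambda a$. The levels are $\varepsilon_1<\varepsilon_2<\cdots$, and $N_\omega(E)$ counts those not exceeding $E$.

We write $k=\sqrt E$ and $\tau=\ln L$, and take $L$ large. The positive constants $C$ and $\gamma$ may change from line to line. They, and the constants in $O(\cdot)$, depend only on $g$, $\rho$ and, where it appears, the bound $Q$ of Section III.

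\subsection{Energy levels}

The infinite perfect lattice has $N(E)$ levels per unit length below $E$. The function $N$ is constant in the gaps and equals $j$ at $k=j\pi$. In the bands,
\begin{equation}
\cos\pi N(E)=\Delta(E):=\cos k+\frac{g}{2k}\sin k .
\end{equation}
Let $\varepsilon_0>0$ be the bottom of the first band. The levels of the finite perfect stack lie where $LN(E)$ reaches an integer \cite{Griffiths,BFSS}. Each vacancy is a negative perturbation of rank one, so
\begin{equation}
N_\emptyset=\lfloor LN\rfloor,\qquad 0\le N_\omega-N_\emptyset\le v,\qquad N_\omega\le Lk/\pi . \label{count}
\end{equation}

The remaining planes divide the stack into cells of integer widths $\ell_c$. Let $\ell$ be the largest width. Assign half of each delta function to each adjacent cell, drop continuity across the planes, and treat the outer walls in the same way. This lowers all levels. The $j$th level of a cell then solves $k\ell_c+2\arctan(2k/g)=j\pi$. With $b=4/g$ we obtain
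\begin{equation}
N_\omega(E)\le\sum_c\Big\lfloor\frac{(\ell_c+b)k}{\pi}\Big\rfloor,\qquad
\frac{\pi^2}{(\ell+b)^2}\le\varepsilon_1\le\frac{\pi^2}{\ell^2}. \label{brack}
\end{equation}
The last inequality comes from a sine wave in the widest cell. In particular, the $j$th band of the perfect lattice lies between $(j\pi)^2/(1+b)^2$ and $(j\pi)^2$.

Three numbers will measure the size of our errors:
\begin{equation}
q=\frac1L\sum_{c:\ \ell_c\ge2}\ell_c^2,\qquad J=N_\omega(2\varepsilon_1),\qquad \eta=\frac{J\tau}{L}.
\end{equation}
By Eq.~(\ref{brack}), \emph{if $\ell\ge5b$, then $J$ is at most the number of cells wider than $\ell/2$.} Moreover,
\begin{equation}
\int_0^\infty\frac{N_\omega-N_\emptyset}{E^2}\,dE\le CLq,\qquad
\int_0^\infty\frac{N_\omega}{E^2}\,dE\le CL(1+q). \label{inv}
\end{equation}
Indeed, below $\pi^2/(1+b)^2$ the cells of unit width do not contribute to Eq.~(\ref{brack}), and each other cell contributes at most $(\ell_c+b)^2/6$ to the first integral. Above that energy we use $N_\omega-N_\emptyset\le v\le Lq$. The second bound follows from the first and Eq.~(\ref{count}).

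\subsection{Expansion in the vacancies}

Removing one plane from the infinite lattice changes the trace of $e^{-tH}$ by a finite amount $a(t)$. Krein's formula for rank-one perturbations \cite{Simon} gives
\begin{equation}
a(t)=t\int_0^\infty\xi(E)e^{-tE}dE,\qquad
\xi=\frac1\pi\big|\arg[1-gG(E+i0)]\big|\in[0,1]. \label{xi}
\end{equation}
Here $G=\sin k/(2k\sqrt{\Delta^2-1})$ is the Green function of the perfect lattice at a plane. Below $\varepsilon_0$, the factor $1-gG$ changes sign once, at the defect level $\varepsilon_d$ given by $k\tan k=g$ with $k<\pi/2$. Thus $\xi=0$ below $\varepsilon_d$, and $\xi=1$ on $(\varepsilon_d,\varepsilon_0)$.

For a general pattern we use the Feynman--Kac formula,
\begin{equation}
\Theta_\omega(t):={\rm tr}\,e^{-tH_\omega}
=\int_0^L\frac{dz}{\sqrt{4\pi t}}\Big\langle \mathbf 1_{\rm in}\prod_{j=1}^M
\big[e^{-g\mathcal L_j}+\mathbf 1_{j\in\omega}(1-e^{-g\mathcal L_j})\big]\Big\rangle_{z,t}. \label{FK}
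\end{equation}
The average is over Brownian loops of duration $t$ based at $z$, $\mathcal L_j$ is the local time at $j$, and $\mathbf 1_{\rm in}$ keeps the loops inside $(0,L)$. Expanding the product gives
\begin{equation}
\Theta_\omega=\sum_{\alpha\subset\omega}a_\alpha,\qquad a_\alpha\ge0,\qquad
\sum_{\text{all }\alpha}a_\alpha(t)\le\frac{L}{\sqrt{4\pi t}} . \label{loops}
\end{equation}
The term $a_{\{j\}}(t)$ is at most $a(t)$, and tends to $a(t)$ as $j$ recedes from both walls. It is also at least the contribution of the loops inside $(j-1,j+1)$, which is positive and independent of $j$ and $L$.

\section{Thermodynamic properties}

\subsection{Density and specific heat}

We use the functions
\begin{equation}
n(x)=\frac1{e^x-1},\qquad w=-n',\qquad \phi=x^2w,\qquad \psi=-\frac{\phi'}{w}=x^2\coth\frac x2-2x .
\end{equation}
Both $n$ and $\phi$ decrease, and $\phi\le1$. The function $\psi=2x[(x/2)\coth(x/2)-1]$ is positive and increasing. After integration over the in-plane momenta, a sum over states per unit volume becomes
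\begin{equation}
I_\omega[f](T,\mu)=\frac1{4\pi L}\int_{\varepsilon_1}^\infty N_\omega(E)\,f\Big(\frac{E-\mu}{T}\Big)dE .
\end{equation}
Put $R_\omega=I_\omega[n]$, $S_i=I_\omega[x^iw]$ and $\Phi_\omega=S_2$. Then $\partial_\mu R_\omega=S_0/T$ and $\partial_TR_\omega=S_1/T$. The number equation $R_\omega=\rho$ fixes $\mu(T)<\varepsilon_1$. Differentiating it and the internal energy gives $d\mu/dT=-S_1/S_0$ and the specific heat per particle,
\begin{equation}
\rho\,c_V=\Phi_\omega-S_1^2/S_0 . \label{cv}
\end{equation}
We write $I$, $R$ and $\Phi$ for the infinite perfect lattice, where $N$ replaces $N_\omega/L$. The free gas at $\mu=0$ has density $R_{\rm free}(T)=\zeta(3/2)(T/4\pi)^{3/2}=\rho(T/T_0)^{3/2}$.

A finite stack has no sharp transition. We define its \emph{condensation temperature} $T_\omega$, and the height $h_\omega$, by
\begin{equation}
R_\omega(T_\omega,\mu_\omega)=\rho,\qquad \mu_\omega=\varepsilon_1-L^{-2},\qquad h_\omega=c_V(T_\omega).
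\end{equation}
At $T_\omega$ the in-plane correlation length $(\varepsilon_1-\mu)^{-1/2}$ equals the thickness, which is the usual rounding criterion for a Bose film \cite{Barber}. Lemma \ref{peak} shows that, for the patterns that matter, $T_\omega$ and $h_\omega$ are the position and height of the specific-heat peak, up to negligible errors. Note that $\mu_\omega>0$.

\subsection{Effect of a gap}

For $0\le\mu\le\varepsilon_0$, define $\cT(\mu)$ and $\cH(\mu)$ by
\begin{equation}
R(\cT(\mu),\mu)=\rho,\qquad \cH(\mu)=\Phi(\cT(\mu),\mu)/\rho .
\end{equation}
They are the critical temperature and peak height of the infinite lattice with one extra level at the energy $\mu$. At $\mu=\varepsilon_0$ they equal the values $T_{\rm ord}$ and $h_{\rm ord}$ of the ordered lattice. We set $T_*=\cT(0)$ and $h_*=\cH(0)$.

\begin{lemma}\label{gap}
The derivatives $\cT'$ and $\cH'$ are negative on $[0,\varepsilon_0)$. In particular, $T_*>T_{\rm ord}$ and $h_*>h_{\rm ord}$.
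\end{lemma}
\begin{proof}
Let $\langle f\rangle=I[fw]/I[w]$. Implicit differentiation gives
\[
\cT'=-\frac1{\langle x\rangle},\qquad
\rho\cH'=-\frac{I[w]}{\cT}\,\frac{\langle x\psi\rangle-\langle x\rangle\langle\psi\rangle}{\langle x\rangle}.
\]
The covariance is positive because $\psi$ is strictly increasing.
\end{proof}

The proof works for any density of states, so it confirms the role that Ref.~\cite{BFSS} assigned to the gap. The following constants are evaluated at $(T_*,0)$:
\begin{gather}
\sigma=\partial_TR,\qquad K=\frac{\partial_T\Phi}{\partial_TR},\qquad B_T=-\cT'(0)>0,\qquad B_h=-\cH'(0)>0,\notag\\
A_T=\frac1{4\pi\sigma}\int\xi(E)\,n\Big(\frac E{T_*}\Big)dE>0,\qquad
A_h=\frac1{4\pi\rho}\int\xi(E)\,(Kn-\phi)\Big(\frac E{T_*}\Big)dE,\label{const}\\
A_\infty=\frac{R_{\rm free}(T_*)-\rho}{\sigma}>0 .\notag
\end{gather}

In the estimates below, $T$ ranges over $[\frac12\min(T_0,T_{\rm ord}),\,T_*+2]$ and $\mu$ is bounded. We have $L\,\mathbf 1_{E\ge\pi^2}\le N_\omega\le Lk/\pi$ and $xw\le n+xn$. Hence, for every pattern and for the infinite lattice,
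\begin{equation}
\gamma\le S_1\le R_\omega+C,\qquad \gamma\le\partial_T\Phi_\omega\le C,\qquad 0\le\partial_\mu\Phi_\omega\le C . \label{basic}
\end{equation}
For $f=n,\phi$ and $\mu\le\varepsilon_0-L^{-2}$, Eq.~(\ref{count}) gives $0\le I[f]-I_\emptyset[f]\le C\tau/L$.

\subsection{A ceiling for all patterns}

The states brought down by the vacancies enter through
\begin{equation}
D_\omega[f](T)=\frac1{4\pi L}\int(N_\omega-N_\emptyset)\,f(E/T)\,dE .
\end{equation}
Since $R_\omega(T,0)=(T/4\pi L)\sum_{r\ge1}\Theta_\omega(r/T)/r$, Eq.~(\ref{loops}) yields
\begin{equation}
D_\omega[n]=\sum_{\emptyset\ne\alpha\subset\omega}d_\alpha,\qquad d_\alpha\ge0,\qquad d_{\{j\}}\ge\frac\gamma L,\qquad \sum_{\text{all }\alpha}d_\alpha\le R_{\rm free}. \label{super}
\end{equation}
Every additional vacancy therefore raises $D_\omega[n]$ by at least $\gamma/L$.

\begin{lemma}\label{ceil}
For every pattern and every $\mu$ with $0\le\mu\le\min(\mu_\omega,\varepsilon_0-L^{-2})$,
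\begin{equation}
T_\omega\le\cT(\mu)-\gamma\frac vL+C\frac\tau L,\qquad h_\omega\le\cH(\mu)+C\frac{v+\tau}L .
\end{equation}
In particular, $T_\omega\le T_*+C\tau/L$.
\end{lemma}
\begin{proof}
Since $n$ decreases and $N_\omega\ge N_\emptyset$,
\[
R_\omega(T,\mu_\omega)\ge R_\omega(T,\mu)\ge R_\emptyset(T,\mu)+D_\omega[n](T)\ge R(T,\mu)+\gamma\frac vL-C\frac\tau L .
\]
By Eq.~(\ref{basic}), the right side is at least $\rho$ at $T=\cT(\mu)-\gamma'v/L+C'\tau/L$, if $\gamma'$ is small and $C'$ is large. This proves the first bound.

Now let $\mu'=\min(\mu_\omega,\varepsilon_0-L^{-2})$. The lowest level of the perfect stack is $\varepsilon_0+O(1/L)$, so $\mu_\omega-\mu'=O(1/L)$. The first bound at $\mu'$ and Eqs.~(\ref{cv}), (\ref{basic}) and (\ref{count}) give
\[
\rho h_\omega\le\Phi_\omega(T_\omega,\mu_\omega)\le\Phi_\omega(\cT(\mu'),\mu')+C\frac\tau L\le\rho\cH(\mu')+C\frac{v+\tau}L .
\]
Finally, $\cH(\mu')\le\cH(\mu)$ by Lemma \ref{gap}.
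\end{proof}

\subsection{Position and height of the peak}

Fix $Q>0$. We call a pattern \emph{regular} if $q\le Q$ and both $\varepsilon_1$ and $\eta$ are below a sufficiently small constant, which depends only on $g$, $\rho$ and $Q$. For regular patterns, $s\ge0$ and $f=n,\phi$, we claim that
\begin{gather}
R_\omega(T,\mu_\omega)-R_\omega(T,\mu_\omega-s)\le C(\eta+s), \label{mod}\\
I_\omega[f](T,\mu_\omega)=I[f](T,\mu_\omega)+D_\omega[f](T)+O(\eta+q\varepsilon_1), \label{split}\\
D_\omega[f]=O(q),\qquad \partial_TD_\omega[f]=O(q). \label{Dq}
\end{gather}
To see this, split the energy integrals at $2\varepsilon_1$. Below that energy $N_\omega\le J$. The integral of $f((E-\mu)/T)$ over $E\ge\varepsilon_1$ is $O(\tau)$ for all $\mu\le\mu_\omega$, so this part contributes $O(\eta)$. Above it, $E-\mu\ge E/2$, and $|f'(x)|\le C/x^2$ gives $|\partial_\mu f((E-\mu)/T)|\le C/E^2$.

The second bound in Eq.~(\ref{inv}) now proves Eq.~(\ref{mod}). The first bound, applied to the change of $I_\omega-I_\emptyset$ between $\mu=0$ and $\mu=\mu_\omega$, proves Eq.~(\ref{split}). It also proves Eq.~(\ref{Dq}), because $f(x)$ and $x|f'(x)|$ are at most $C/x^2$.

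Taking $s=\mu_\omega$ in Eq.~(\ref{mod}) gives $R_\omega(T,\mu_\omega)\le R_{\rm free}(T)+C(\eta+\varepsilon_1)$. Hence $T_\omega>T_0/2$, and $T_\omega$ lies in our temperature range.

\begin{lemma}\label{peak}
There is a $\delta>0$, depending only on $g$, $\rho$ and $Q$, with the following property. For a regular pattern, the maximum of $c_V$ on $(0,T_\omega+\delta]$ equals $h_\omega+O(\eta)$ and is attained only within $O(\eta)$ of $T_\omega$. Furthermore,
\begin{equation}
c_V(T)\le h_\omega-\gamma\quad\text{for }\ T_\omega+C\eta\le T\le T_\omega+\delta,\qquad
\rho h_\omega=\Phi_\omega(T_\omega,\mu_\omega)+O(1/L).
\end{equation}
\end{lemma}
\begin{proof}
Let $P(T)=\Phi_\omega(T,\varepsilon_1)$. It is increasing, and $\rho c_V\le P-S_1^2/S_0$ at every temperature. At $T_\omega$ the lowest level alone gives $S_0\ge(T/4\pi L)\,n(L^{-2}/T)\ge\gamma L$, while $S_1\le C$. Therefore $\rho h_\omega$, $\Phi_\omega(T_\omega,\mu_\omega)$ and $P(T_\omega)$ agree up to $O(1/L)$. By Eq.~(\ref{basic}), $c_V(T)<h_\omega$ for $T<T_\omega-C/L$, and $c_V(T)\le h_\omega+O(\eta)$ for $T\le T_\omega+O(\eta)$.

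Now take $T=T_\omega+t$ with $0<t\le1$, and put $s=\mu_\omega-\mu(T)>0$. The chemical potential is bounded below, since $R_\omega\le e^{\mu/T}R_{\rm free}$ for $\mu\le0$. We have $R_\omega(T,\mu_\omega-s)=\rho=R_\omega(T_\omega,\mu_\omega)$, so Eq.~(\ref{basic}) gives
\[
\gamma t\le R_\omega(T,\mu_\omega)-R_\omega(T,\mu_\omega-s)\le Ct .
\]
If $t\ge C_1\eta$ with $C_1$ large, the left inequality and Eq.~(\ref{mod}) imply $s\ge\gamma t$. Since $R_\omega$ is convex in $\mu$, the right inequality implies $sS_0/T\le Ct$, with $S_0$ evaluated at $\mu(T)$. Hence $S_0\le C$ and $S_1^2/S_0\ge\gamma$. It follows that $\rho c_V(T)\le P(T_\omega)+Ct-\gamma$, and we choose $\delta$ small.
\end{proof}

Thus $c_V$ reaches its peak and then falls by a finite amount within a window of width $O(\eta)$.

\begin{lemma}\label{exp}
For a regular pattern, with $D_\omega$ evaluated at $T_*$ and $d=D_\omega[n]$,
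\begin{align}
T_*-T_\omega&=d/\sigma+B_T\varepsilon_1+O(\mathcal R),\label{eT}\\
h_*-h_\omega&=D_\omega[Kn-\phi]/\rho+B_h\varepsilon_1+O(\mathcal R),\label{eh}
\end{align}
where $\mathcal R=\eta+(q+\varepsilon_1)(d+\varepsilon_1)$.
\end{lemma}
\begin{proof}
Equation (\ref{split}) turns the definition of $T_\omega$ into
\[
R(T_*,0)-R(T_\omega,\mu_\omega)=D_\omega[n](T_\omega)+O(\eta+q\varepsilon_1).
\]
If $T_\omega\le T_*$, then $D_\omega[n](T_\omega)\le d$, so $T_*-T_\omega=O(d+\varepsilon_1+\eta)$. Otherwise $T_\omega-T_*=O(\eta)$ by Lemma \ref{ceil}. By Eq.~(\ref{Dq}), we may replace $T_\omega$ by $T_*$ in $D_\omega$ with an error $O(\mathcal R)$. The first-order Taylor expansion of $R$ about $(T_*,0)$ also has error $O(\mathcal R)$, and gives Eq.~(\ref{eT}).

The same steps for $\phi$, with Lemma \ref{peak}, give
\[
\rho(h_\omega-h_*)=K\sigma(T_\omega-T_*)+\varepsilon_1\partial_\mu\Phi+D_\omega[\phi]+O(\mathcal R).
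\]
Inserting Eq.~(\ref{eT}) and $\rho B_h=K\sigma B_T-\partial_\mu\Phi$ proves Eq.~(\ref{eh}).
\end{proof}

Equation (\ref{eT}) displays the competition. Vacancies raise $T_\omega$ by lowering $\varepsilon_1$, and they lower it by adding thermally occupied states.

\section{Effect of vacancies}

\subsection{A fixed fraction of vacancies}

Let each plane be removed independently with probability $p$. We write $\E$ for the average over patterns and put $y=\ln(1/p)$. We first describe typical patterns, either for fixed $p\in(0,1)$ or uniformly for $\tau^{-3}\le p\le1/2$. In the first case the constants may depend on $p$.

A run of $r$ consecutive vacancies exists with probability at most $Lp^r$. It fails to exist with probability at most $\exp(-p^r\lfloor M/r\rfloor)$. Outside an event of probability $O(\tau^{-4})$, therefore,
\[
(\tau-3\ln\tau)/y\le\ell\le(\tau+4\ln\tau)/y+1 .
\]
The mean number of cells wider than half this lower bound is at most $L^{1/2}\tau^{3/2}/p$. We apply Markov's inequality and Eq.~(\ref{brack}). Still outside an event of probability $O(\tau^{-4})$,
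\begin{equation}
\varepsilon_1=\frac{\pi^2y^2}{\tau^2}+O\Big(\frac{\ln^3\tau}{\tau^3}\Big),\qquad \eta\le\tau L^{-1/3}. \label{typ}
\end{equation}

\begin{theorem}\label{fixed}
Fix $0<p<1$ and let $M\to\infty$. With probability tending to one, $c_V$ has the peak and the finite drop of Lemma \ref{peak}. Its position converges in probability to a temperature $T_c(p)$, which decreases strictly and continuously from $T_c(0^+)=T_*$ to $T_c(1^-)=T_0$. If $p$ is small, the peak is higher than $h_{\rm ord}$ with probability tending to one.
\end{theorem}
\begin{proof}
Let $Q=2\sum_{r\ge1}(r+1)^2p^r$. The cell widths are independent geometric variables, truncated at the wall. The law of large numbers gives $q\le Q$ with probability tending to one. With Eq.~(\ref{typ}), the pattern is then regular.

By Eq.~(\ref{mod}), $R_\omega(T,\mu_\omega)-R_\omega(T,0)\to0$ in probability. Changing one site changes $R_\omega(T,0)$ by $O(\tau/L)$, so its variance is $O(\tau^2/L)$ by the Efron--Stein inequality \cite{ES}. By Eq.~(\ref{FK}) and dominated convergence, its mean tends to
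\[
R_p(T)=\Big(\frac T{4\pi}\Big)^{3/2}\sum_{r\ge1}r^{-3/2}\int_0^1dz\,
\Big\langle\prod_{j\in\mathbb Z}\big[p+(1-p)e^{-g\mathcal L_j}\big]\Big\rangle_{z,r/T}.
\]
This function is continuous and strictly increasing in $p$ and, by Eq.~(\ref{basic}), in $T$. It equals $R(T,0)$ at $p=0$ and $R_{\rm free}(T)$ at $p=1$. So $T_\omega$ converges to the root $T_c(p)$ of $R_p(T)=\rho$, which has the stated properties. For small $p$ we have $q=O(p)$. Lemma \ref{exp}, used with the bound $q\le1$, gives $h_\omega=h_*-O(p)-o(1)$, and $h_*>h_{\rm ord}$.
\end{proof}

In an infinite stack, then, the critical fraction for condensation above $T_0$ is zero, and no positive fraction maximizes $T_c$.

\subsection{The optimal fraction in a finite stack}

\begin{theorem}\label{random}
For every $g>0$ and $\rho>0$, any $p_M\in[0,1]$ that maximizes $\E T_\omega$ satisfies, as $M\to\infty$,
\begin{equation}
p_M\sim4\pi^2\frac{B_T}{A_T}\,\frac{\ln\ln M}{(\ln M)^2},\qquad
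T_*-\max_p\E T_\omega\sim4\pi^2B_T\Big(\frac{\ln\ln M}{\ln M}\Big)^2. \label{law}
\end{equation}
If $A_h>0$, there is a $p_0>0$, independent of $M$, such that the same laws hold for the maximum of $\E h_\omega$ over $0\le p\le p_0$. In that case $h_*,A_h,B_h$ replace $T_*,A_T,B_T$.
\end{theorem}

\begin{proof}
\emph{Step 1: the mean of $D_\omega$.} We show that, as $p\to0$ and $L\to\infty$ in any manner,
\begin{equation}
\E D_\omega[f]=\frac p{4\pi}\Big[\int\xi(E)f(E/T)\,dE+o(1)\Big],\qquad f=n,\phi . \label{meanD}
\end{equation}
By Eq.~(\ref{super}), $\E D_\omega[n]=\sum_{\alpha\ne\emptyset}p^{|\alpha|}d_\alpha=p\sum_jd_{\{j\}}+O(p^2)$. Dominated convergence gives $\sum_jd_{\{j\}}\to(T/4\pi)\sum_ra(r/T)/r$. With Eq.~(\ref{xi}), this is the claim for $n$.

In the same way, $\E(\Theta_\omega-\Theta_\emptyset)/(pL)\to a(t)$ for each $t>0$. The functions $\E(N_\omega-N_\emptyset)/(pL)$ take values in $[0,1]$, and their Laplace transforms thus converge to that of $\xi$. Exponentials span a dense subspace of $L^1(0,\infty)$, and $\phi$ is integrable. This proves the claim for $\phi$.

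\emph{Step 2: a uniform expansion.} Let $\tau^{-3}\le p\le1/2$. Distinct maximal runs of vacancies occupy disjoint sites, so
\[
\E q^2\le\Big(\sum_{r\ge1}(r+1)^2p^r\Big)^2+\frac1L\sum_{r\ge1}(r+1)^4p^r=O(p^2).
\]
Outside an event of probability $O(\tau^{-4}+p^2)$, Eq.~(\ref{typ}) therefore holds and the pattern is regular with $Q=1$. For such patterns $\mathcal R\le\eta+C(q^2+\varepsilon_1^2)$. On the exceptional event, $T_\omega$, $h_\omega$ and $D_\omega$ are bounded, by Lemma \ref{ceil} and Eq.~(\ref{count}). Averaging Lemma \ref{exp} gives, for $X=T$ and $X=h$,
\begin{equation}
X_*-\E X_\omega=[A_X+o(1)]\,p+\pi^2B_X\frac{y^2}{\tau^2}+O\Big(\frac{\ln^3\tau}{\tau^3}\Big), \label{two}
\end{equation}
with $o(1)$ as in Step 1.

Let $F(p)=A_Xp+\pi^2B_Xy^2/\tau^2$, and let $p_1$ solve $A_Xp_1=2\pi^2B_Xy_1/\tau^2$, where $y_1=\ln(1/p_1)$. Then $y_1\sim2\ln\tau$ and
\[
p_1\sim4\pi^2\frac{B_X}{A_X}\frac{\ln\tau}{\tau^2},\qquad
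X_*-\E X_\omega\big|_{p=p_1}\sim4\pi^2B_X\frac{\ln^2\tau}{\tau^2}.
\]

\emph{Step 3: fractions that are too small or too large.} For $p<\tau^{-3}$, couple the pattern to a larger one with fraction $\tau^{-3}$. This can only lower $\varepsilon_1$. By Eq.~(\ref{typ}), $\mu_\omega\ge8\pi^2\ln^2\tau/\tau^2$ with probability $1-O(\tau^{-4})$. Lemma \ref{ceil} and $\E v/L\le\tau^{-3}$ then give
\[
X_*-\E X_\omega\ge[8-o(1)]\,\pi^2B_X\ln^2\tau/\tau^2 ,
\]
which is worse than the value at $p_1$. So a maximizer has $p\ge\tau^{-3}$.

A maximizer also tends to zero. For $X=T$, this follows from the bound $T_*-\E T_\omega\ge\gamma p-C\tau/L$ of Lemma \ref{ceil}, valid for all $p$. For $X=h$, choose $p_0\le1/2$ so small that the bracket in Eq.~(\ref{two}) exceeds $A_h/2$ for $p\le p_0$ and large $L$.

\emph{Step 4: the maximizer.} Write it as $p=up_1$. We have the identity
\[
F(p)-F(p_1)=A_Xp_1\Big[u-1-\ln u+\frac{\ln^2u}{2y_1}\Big].
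\]
The errors in Eq.~(\ref{two}) at $p$ and $p_1$ are $o(p_1)(1+u)$. Optimality forces $u-1-\ln u\le o(1)(1+u)$, so $u\to1$. Equation (\ref{law}) follows.
\end{proof}

Near the optimum, Lemma \ref{peak} and Eq.~(\ref{typ}) show that $T_\omega$ and $h_\omega$ differ from the position and height of the actual peak by $O(\tau L^{-1/3})$, outside an event of probability $o(\tau^{-3})$. This is far below the accuracy needed in Eq.~(\ref{two}).

\subsection{The best of all patterns}

\begin{theorem}\label{design}
For every $g>0$ and $\rho>0$, the maximum over all $2^M$ patterns satisfies
\begin{equation}
T_*-\max_\omega T_\omega=3\Big(\frac{\pi^2B_TA_\infty^2}{4}\Big)^{1/3}L^{-2/3}+O\Big(\frac{\ln L}L\Big). \label{best}
\end{equation}
Every optimal pattern consists of one run of $[1+o(1)]\,\ell_M$ consecutive vacancies, where $\ell_M=(2\pi^2B_TL/A_\infty)^{1/3}$, and $O(\ln L)$ other vacancies. Its specific-heat peak lies within $O(\ln L/L)$ of $T_\omega$, and its height tends to $h_*$. A single run of $\lfloor\ell_M\rfloor$ vacancies, placed anywhere, attains the maximum up to $O(\ln L/L)$.
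\end{theorem}

\begin{proof}
First consider a single run that forms a cell of width $\ell$ of order $L^{1/3}$. Imposing nodes at the two ends of this cell changes $N_\omega$ by at most two, and leaves a free box and at most two perfect stacks. By Eq.~(\ref{count}),
\[
N_\omega-N_\emptyset=\ell\,[k/\pi-N(E)]+O(1).
\]
Above $\varepsilon_1$, the term $O(1)$ contributes $O(\tau/L)$ to $d$. Below $\varepsilon_1$ the left side vanishes, and the main term contributes $O(\ell\sqrt{\varepsilon_1}/L)=O(1/L)$. Hence
\begin{equation}
d/\sigma=A_\infty\,\ell/L+O(\tau/L). \label{block}
\end{equation}
Here $q=\ell^2/L$, $J=1$ and $\varepsilon_1=\pi^2/\ell^2+O(1/L)$. Lemma \ref{exp} gives
\[
T_*-T_\omega=Y(\ell)+O(\tau/L),\qquad Y(\ell)=A_\infty\frac\ell L+\frac{\pi^2B_T}{\ell^2}.
\]
The function $Y$ is minimal at $\ell_M$, where it equals the main term of Eq.~(\ref{best}).

Now let $\omega$ be optimal, so that $T_*-T_\omega\le CL^{-2/3}$. Lemmas \ref{gap} and \ref{ceil}, with $\mu=\min(\mu_\omega,\varepsilon_0/2)$, imply $v\le CL^{1/3}$ and $\varepsilon_1\le CL^{-2/3}$. By Eq.~(\ref{brack}), $\gamma L^{1/3}\le\ell\le v+1$. The cells wider than one have total width at most $2v$. Therefore
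\[
q\le4v^2/L=O(L^{-1/3}),\qquad J\le4v/\ell=O(1).
\]
Also $d\le Cv\tau/L$, by Eq.~(\ref{count}). The pattern is thus regular, with $\mathcal R=O(\tau/L)$.

Let $v'$ be the number of vacancies outside a widest cell. By Eq.~(\ref{super}), $d$ exceeds its value for that cell alone by at least $\gamma v'/L$. Equations (\ref{eT}) and (\ref{block}) give
\[
T_*-T_\omega\ge Y(\ell)+\gamma v'/L-C\tau/L .
\]
Comparison with the single run proves Eq.~(\ref{best}), $v'=O(\tau)$ and $\ell/\ell_M\to1$. The statements about the peak follow from Lemmas \ref{peak} and \ref{exp}.
\end{proof}

\subsection{The sign of $A_h$}

It remains to check the hypothesis on the height in Theorem \ref{random}. Let $U_f(x)=xf(x)+\int_x^\infty f$, which is positive and decreasing for $f=n,\phi$. Integration by parts gives
\begin{equation}
K=\frac{\int U_\phi(E/T_*)\,dN(E)}{\int U_n(E/T_*)\,dN(E)} . \label{K}
\end{equation}
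The ratio $\chi=\phi/n=x^2/(1-e^{-x})$ is increasing, so $K\ge\chi(\varepsilon_0/T_*)$.

\emph{Low density.} The integrand of $A_h$ is $\xi n(K-\chi)$, which is nonnegative below $\varepsilon_0$. As $T_*\to0$, the interval $(\varepsilon_d,\varepsilon_0)$ contributes at least a constant times $T_*e^{-\varepsilon_d/T_*}$. The negative part is $O(T_*^{-1}e^{-\varepsilon_0/T_*})$. Hence, for every $g$, $A_h>0$ when $\rho$ is small enough.

\emph{High density.} Since $N=k/\pi+O(1)$, $K$ tends to $15\zeta(5/2)/4\zeta(3/2)$ as $T_*\to\infty$. The interval $(\varepsilon_d,\varepsilon_0)$ shows that $\int\xi n\,dE$ grows at least like $T_*$. On the other hand, $1-e^{-g\mathcal L_j}\le g\mathcal L_j$ gives $a(t)\le g\sqrt{t/4\pi}$. With $\phi(x)\le Ce^{-x/2}$ and Eq.~(\ref{xi}), this yields $\int\xi\phi\,dE=O(\sqrt{T_*})$. Hence, for every $g$, $A_h>0$ when $\rho$ is large enough.

\emph{The parameters of Ref.~\cite{BFSS}.} The values $\Lambda a=10$ and $a/\lambda_0=1$, where $\lambda_0$ is the thermal wavelength at $T_0$, correspond to $g=20$ and $\rho=\zeta(3/2)=2.612\ldots$ The $j$th band then lies between $j^2\pi^2/1.44$ and $j^2\pi^2$. With $g_1(z)=-\ln(1-z)$,
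\begin{align*}
R(20,0)&\le\frac{20}{4\pi}\sum_jg_1(e^{-j^2\pi^2/28.8})<\frac{20}{4\pi}(1.24+0.30+0.05+0.01)<\rho,\\
R(25,0)&\ge\frac{25}{4\pi}\sum_jg_1(e^{-j^2\pi^2/25})>\frac{25}{4\pi}(1.12+0.23+0.02)>\rho .
\end{align*}
So $20<T_*<25$, whereas $T_0=4\pi$. Equation (\ref{K}) gives
\[
K\ge\frac{\sum_jU_\phi(j^2\pi^2/20)}{\sum_jU_n(j^2\pi^2/36)}>\frac{3.2+2.9+1.4}{2.30+0.96+0.32+0.07+0.01}>2 .
\]
In the upper bounds, the last number covers the whole tail of the series. It now suffices to show that $\int\xi\,(2n-\phi)\,dx>0$, with $x=E/T_*$.

Since $1.5\tan1.5>20$ and $\pi^2/1.44>6.75$, we have $\xi=1$ for $2.25\le E\le6.75$. There $2n-\phi\ge2/x-2$, so this interval contributes at least $2\ln3-9/T_*>1.74$. Since $\chi(1)<2<\chi(1.2)$ and $\xi\le1$, the negative part is at most
\[
\int_1^\infty(\phi-2n)\,dx+0.2\,[2n(1)-\phi(1)]<(2.32-0.91)+0.05=1.46 .
\]
Hence $A_h>0$, and both parts of Theorem \ref{random} apply at these parameters.

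\section{Conclusions}

The enhancement of the specific-heat peak by vacancies results from two competing effects. The widest cell lowers the ground level, which opens a gap and raises the peak temperature toward $T_*$. Every vacancy also adds thermally occupied states, which lowers that temperature. Random removal creates only cells of logarithmic width, and the balance gives an optimal fraction proportional to $\ln\ln M/(\ln M)^2$. This factor falls only from about $0.07$ to $0.014$ as $M$ grows from $10^2$ to $10^6$, so in small samples the optimum can look like a fixed percentage. Removing about $M^{1/3}$ adjacent planes does much better than any random fraction, and no pattern improves on it at leading order.

The results for the condensation temperature hold for all barrier strengths and densities. The law for the height is established only among small fractions and when $A_h>0$. We have not determined the sign of $A_h$ at every intermediate density. All the laws are asymptotic in $M$ and concern the ideal gas, and they do not address the second maximum of the specific heat at higher temperature.

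\begin{thebibliography}{99}

\bibitem{Salas} P. Salas \emph{et al.}, J. Low Temp. Phys. \textbf{159}, 540 (2010); Phys. Rev. A \textbf{82}, 033632 (2010).

\bibitem{LS} J. M. Luttinger and H. K. Sy, Phys. Rev. A \textbf{7}, 712 (1973).

\bibitem{LPZ} O. Lenoble, L. A. Pastur and V. A. Zagrebnov, C. R. Physique \textbf{5}, 129 (2004); O. Lenoble and V. A. Zagrebnov, arXiv:math-ph/0604068.

\bibitem{KPS} J. Kerner, M. Pechmann and W. Spitzer, arXiv:1808.10811; arXiv:1911.03200.

\bibitem{Sznitman} A.-S. Sznitman, arXiv:2203.08123.

\bibitem{BFSS} V. E. Barrag\'an, M. Fortes, M. A. Sol\'is and P. Salas, ``Bose gas in disordered, finite-layered systems,'' arXiv:1512.05756; Int. J. Mod. Phys. B \textbf{30}, 1650099 (2016).

\bibitem{Gap} J. G. Mart\'inez-Herrera, J. Garc\'ia-Nila and M. A. Sol\'is, Phys. Scr. \textbf{94}, 075002 (2019); M. A. Sol\'is, arXiv:1605.04354.

\bibitem{APS} ``Vacancies effect on the BEC critical temperature of an ideal Bose gas within an imperfect crystal,'' APS March Meeting 2020, abstract C71.415.

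\bibitem{GS} E. I. Guerrero-Cruz and M. A. Sol\'is, arXiv:2607.08992.

\bibitem{BW} M. Bishop and J. Wehr, arXiv:1109.4109.

\bibitem{Griffiths} D. J. Griffiths and C. A. Steinke, Am. J. Phys. \textbf{69}, 137 (2001).

\bibitem{Simon} B. Simon, \emph{Trace Ideals and Their Applications}, 2nd ed. (American Mathematical Society, Providence, 2005), Chap. 11.

\bibitem{Barber} M. N. Barber, Aust. J. Phys. \textbf{26}, 483 (1973).

\bibitem{ES} B. Efron and C. Stein, Ann. Statist. \textbf{9}, 586 (1981).

\end{thebibliography}
\end{document}
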